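\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}_1}
\newcommand{\Hb}{\overline{H}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\\*}

\title[A short derivation of Orowan's law]{A short derivation of Orowan's law\\
from the Peierls-Nabarro model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Monneau and Patrizi that the effective
Hamiltonian of the one-dimensional Peierls-Nabarro model obeys Orowan's law.
The effective Hamiltonian is expressed exactly in terms of a periodic train of
dislocations, and the law follows by compactness. The proof needs neither a
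corrector nor any decay estimate on the transition layer. It also allows the
density and the stress to tend to zero at unrelated rates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

In the Peierls-Nabarro model, a straight dislocation in a crystal is a
transition of a scalar field $v$ between two consecutive wells of a
$1$-periodic potential $W$. Dislocations with mean density $|p|$, driven by a
constant stress $L$, are described by
\begin{equation}\label{sv}
\begin{cases}
\partial_\tau v=L+\I[v(\tau,\cdot)]-W'(v)&\text{in}\quad\R^+\times\R\\
v(0,y)=py&\text{on}\quad\R,
\end{cases}
\end{equation}
where $\I=-(-\Delta)^{1/2}$ is given by
\begin{equation}\label{levy}
\I[U](y)=\frac1\pi\int_0^\infty\frac{U(y+z)+U(y-z)-2U(y)}{z^2}\,dz.
\end{equation}
This operator vanishes on affine functions and multiplies $e^{i\xi y}$ by
$-|\xi|$. We refer to \cite{hl} for the physical background.

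Monneau and Patrizi \cite{mp1} showed that at large scale the model is governed
by the flow rule $\partial_tu=\Hb(u_x,\I[u])$. The effective Hamiltonian $\Hb$
is defined by part (i) of the following result, and part (ii) is the usual
comparison principle.

\begin{thm}[\cite{mp1}, Theorem 1.1 and Section 4]\label{ergodic}
Let $W\in C^{1,1}(\R)$ be $1$-periodic and let $p,L\in\R$.
\begin{itemize}
\item[(i)] Problem \eqref{sv} has a unique viscosity solution $v$. There is
exactly one number $\lambda=:\Hb(p,L)$ for which $v-py-\lambda\tau$ is bounded.
\item[(ii)] Let $V$ be a $C^2$ solution of the first line of \eqref{sv}, with
$V-py$ bounded on $[0,T]\times\R$ for every $T$. If $V(0,y)\le py$ on $\R$,
then $V\le v$. If $V(0,y)\ge py$ on $\R$, then $V\ge v$.
\end{itemize}
\end{thm}

Orowan's law is the statement that $\Hb(p,L)$ is asymptotically proportional to
$|p|L$ near the origin. It was proved in \cite{mp2}, and our purpose is to give
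a simpler proof.

\subsection{Main result}

We assume that
\begin{equation}\label{W}
\begin{cases}
W\in C^3(\R)\ \text{is $1$-periodic}\\
W=0\ \text{on }\Z,\quad W>0\ \text{on }\R\setminus\Z\\
W''(0)>0.
\end{cases}
\end{equation}
These are the hypotheses of \cite{mp2}, with $C^3$ in place of $C^{4,\beta}$.
By a theorem of Cabr\'e and Sol\`a-Morales \cite{csm} (see also
\cite[Theorem 2.4]{cs}), they imply that the problem
\begin{equation}\label{phi}
\begin{cases}
\I[\phi]=W'(\phi),\quad\phi'>0\qquad\text{in}\quad\R\\
\phi(-\infty)=0,\quad\phi(0)=\frac12,\quad\phi(+\infty)=1
\end{cases}
\end{equation}
has exactly one solution $\phi$, called the transition layer. We set
$$c_0=\left(\int_\R(\phi')^2\right)^{-1}.$$

\begin{thm}[Orowan's law]\label{main}
Assume \eqref{W}. For every $\varepsilon>0$ there is $\eta>0$ such that
\begin{equation}\label{joint}
\big|\Hb(p,L)-c_0|p|L\big|\le\varepsilon\,|p|\,|L|
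\qquad\text{whenever}\quad|p|,|L|\le\eta.
\end{equation}
In particular, for all $p_0,L_0\in\R$,
\begin{equation}\label{orowan}
\frac{\Hb(\delta p_0,\delta L_0)}{\delta^2}\to c_0|p_0|L_0
\qquad\text{as}\quad\delta\to0^+.
\end{equation}
\end{thm}

The limit \eqref{orowan} is Theorem 1.2 of \cite{mp2}. The proof given there
builds an approximate solution as an infinite sum of translates of $\phi$ and
of a corrector $\psi$, which Gonz\'alez and Monneau \cite{gm} had obtained by
solving a linearized equation. The series converges only conditionally.
Controlling it requires expansions of $\phi$ and $\psi$ at infinity, decay
estimates for five of their derivatives, and a separate argument to exchange
$\I$ with the sum. Patrizi and Valdinoci \cite{pv} extended the result to other
powers of the Laplacian, again using fine estimates on the layer. Patrizi and
Sangsawang \cite{ps} derived the macroscopic equation directly, using sums of
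layers and correctors. We know of no earlier proof that avoids this
construction.

Here we work with an exact solution, whose speed is given by a one-line
identity. Apart from textbook analysis, we use only Theorem \ref{ergodic} and
the unique solvability of \eqref{phi}. These are the results that define $\Hb$
and $c_0$, together with the comparison principle.

The individual ideas have precedents. Our exact solutions are hull functions,
as studied for Frenkel-Kontorova chains in \cite{bm,fim}. Section 2.2 of
\cite{mp2} suggests that they should exist in the present model, before turning
to approximate ones. Fixed point methods were applied to waves in driven chains
by Katriel \cite{k}. Making the nonlinearity monotone before applying
Schauder's theorem is a standard device for travelling fronts, see \cite{ma}.
The identity for the speed is the classical power balance for driven kinks
\cite{ms}; see \cite{gz} for the speed of fractional fronts. Al Haj, Forcadel
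and Monneau \cite{afm} obtained fronts in chains as limits of hull functions of
vanishing slope, and we take a limit of the same kind. Finally, Lemma
\ref{layer} is essentially contained in \cite{csm}; we include a direct proof.

\subsection{Organization of the article}

Section \ref{s2} explains the idea, states two propositions and deduces Theorem
\ref{main} from them. Proposition \ref{exist} (existence and speed of the exact
solutions) is proved in Section \ref{s3}, and Proposition \ref{limit} (their
limit at low density) in Section \ref{s4}. The appendix (Section \ref{s5})
contains the proof of Lemma \ref{layer}.

\section{Ideas and proof of Orowan's law (Theorem \ref{main})}\label{s2}

\subsection{Heuristic}

Consider equally spaced dislocations in rigid motion, $v=u(y+c\tau)$. The
elastic and misfit energies per period do not change in time. Hence the power
$cL$ supplied by the stress equals the dissipation $c^2\int(u')^2$ over one
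period. When $p$ and $L$ are small, each period should contain a single copy of
$\phi$, so that $c\simeq c_0L$. The field $v$ then grows at the mean rate
$|p|c\simeq c_0|p|L$.

\subsection{The travelling waves used in the proof}

Let $p>0$ and $L\in\R$, and set $\ell=1/p$. A {\em wave with parameters}
$(p,L)$ is a pair $(c,u)$, with $c\in\R$ and $u\in H^3_{loc}(\R)\subset C^2(\R)$,
such that
\begin{equation}\label{wave}
\begin{cases}
cu'=L+\I[u]-W'(u)&\text{in}\quad\R\\
u'\ge0,\quad u(y+\ell)=u(y)+1&\text{for all}\quad y\in\R.
\end{cases}
\end{equation}

\begin{prop}[Existence and speed of waves]\label{exist}
For all $p>0$ and $L\in\R$ there is a wave with parameters $(p,L)$. Every such
wave satisfies
\begin{equation}\label{speed}
c\int_0^\ell(u')^2=L.
\end{equation}
\end{prop}

\begin{prop}[Low density limit]\label{limit}
Let $(c_n,u_n)$ be waves with parameters $(p_n,L_n)\to(0,0)$, and let
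$\ell_n=1/p_n$. Then
$$\int_0^{\ell_n}(u_n')^2\to\int_\R(\phi')^2.$$
\end{prop}

\subsection{Proof of Theorem \ref{main}}

Suppose that $V$ is a $C^2$ solution of the first line of \eqref{sv}, and that
$|V-py-\lambda\tau|\le k$ for some $\lambda\in\R$ and some integer $k$. Since
$W$ is periodic, $V\pm k$ are solutions too. Theorem \ref{ergodic} (ii) gives
$V-k\le v\le V+k$, and therefore $\Hb(p,L)=\lambda$.

If $p=0$ and $|L|$ is small, we take for $V$ a constant with $W'(V)=L$. Such a
constant exists because $W'$ takes both signs. Thus $\Hb(0,L)=0$.

If $p\ne0$, let $(c,u)$ be a wave with parameters $(|p|,L)$ and take
$V=u(\pm y+c\tau)$, where $\pm$ is the sign of $p$. As $u(y)-|p|y$ is periodic,
we can choose $\lambda=|p|c$. By \eqref{speed},
\begin{equation}\label{formula}
\Hb(p,L)=|p|L\left(\int_0^{1/|p|}(u')^2\right)^{-1}.
\end{equation}
By Proposition \ref{limit}, the last factor tends to $c_0$ as $(p,L)\to(0,0)$.
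This proves \eqref{joint}, and \eqref{orowan} follows.\qed

\section{Proof of Proposition \ref{exist}}\label{s3}

From now on $K=\|W''\|_\infty>0$. We write $L^2_\#$ and $H^j_\#$ for the spaces
of real $\ell$-periodic functions that are locally in $L^2$ and $H^j$. We denote
by $\|g\|$ the norm of $g$ in $L^2(0,\ell)$ and by $\langle g\rangle$ its mean
value.

\step{Step 1: The resolvent}
For $c\in\R$, let $R_c=(K+c\partial_y-\I)^{-1}$ be the Fourier multiplier on
$L^2_\#$ with symbol
$$\frac1{K+|\xi|+ic\xi}=\int_0^\infty e^{-Kt}\,e^{-t|\xi|}\,e^{-ict\xi}\,dt.$$
The left-hand side shows that $R_c$ maps $H^j_\#$ into $H^{j+1}_\#$, that
$R_c1=1/K$, and that $R_c$ is continuous in $c$ for the operator norm on
$L^2_\#$. Since $e^{-t|\xi|}$ is the Fourier transform of the Poisson kernel,
the right-hand side shows that $R_c$ is the convolution with a positive
measure. In particular $R_cg\ge0$ if $g\ge0$.

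\step{Step 2: A fixed point}
Consider the nonempty convex set
$$X=\big\{w\in L^2_\#:\ \langle w\rangle=0
\ \text{ and }\ u(y):=py+w(y)\ \text{is non-decreasing}\big\}.$$
If $w\in X$ and $y\le y'\le y+\ell$, then both $u(y')-u(y)$ and $p(y'-y)$ lie in
$[0,1]$. Hence
\begin{equation}\label{osc}
\sup w-\inf w\le1,
\end{equation}
and so $|w|\le1$. By Helly's selection theorem, $X$ is compact in $L^2_\#$.

For $w\in X$ the function $W'(u)$ is $\ell$-periodic, and we define
$$c=\frac{L-\langle W'(u)\rangle}{p},\qquad
Tw=R_c\big[Kw-W'(u)+L-cp\big].$$
Since $W'$ is Lipschitz, Step 1 shows that $T:X\to L^2_\#$ is continuous. The
choice of $c$ gives $\langle Tw\rangle=0$. For $h>0$, write
$D_hg=g(\cdot+h)-g$. Then
$$D_h(py+Tw)=ph+R_c\big[D_h(Kw-W'(u))\big]
=R_c\big[D_h(Ku-W'(u))\big]\ge0,$$
because both $u$ and $s\mapsto Ks-W'(s)$ are non-decreasing. Thus
$T(X)\subset X$, and Schauder's theorem provides $w\in X$ with $Tw=w$.

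By Step 1 we have $w\in H^1_\#$. It follows successively that
$W'(u)\in H^1_\#$, $w\in H^2_\#$, $W'(u)\in H^2_\#$ and $w\in H^3_\#$. The
equality $Tw=w$ now reads
\begin{equation}\label{eqw}
cw'-\I[w]=L-cp-W'(u),
\end{equation}
which is the equation in \eqref{wave}. So $(c,u)$ is a wave.

\step{Step 3: The speed}
Let $(c,u)$ be any wave and let $w=u-py$. We multiply the equation in
\eqref{wave} by $u'$ and integrate over a period. We have
$$\int_0^\ell u'=1,\qquad\int_0^\ell W'(u)u'=0,\qquad
\int_0^\ell u'\,\I[u]=\int_0^\ell(p+w')\,\I[w]=0.$$
The last equality holds by Parseval's identity, since $\I[w]$ has mean zero and
$\xi|\xi|\,|\widehat w(\xi)|^2$ is odd in $\xi$. This gives \eqref{speed}.\qed

\section{Proof of Proposition \ref{limit}}\label{s4}

\subsection{Preliminary results}

Below, $C$ stands for constants that depend only on $W$. The space
$C^{1,1/2}(\R)$ consists of the bounded functions whose derivative is bounded
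and uniformly $\frac12$-H\"older continuous.

\begin{lem}[Uniform bounds]\label{bounds}
Every wave with $0<p\le1$ satisfies
\begin{equation}\label{est}
\|u'\|^2\ge\int_0^1|W'|-2|L|\qquad\text{and}\qquad
\|u'\|_{C^{1,1/2}(\R)}\le C.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $w=u-py$. By Parseval's identity,
$\|\I[u]\|=\|w'\|\le\|u'\|$. We multiply the inequality
$|W'(u)|\le|L|+|\I[u]|+|c|u'$ by $u'\ge0$ and integrate over a period. Using
\eqref{speed}, we get the first bound:
$$\int_0^1|W'|=\int_0^\ell|W'(u)|\,u'\le|L|+\|u'\|^2+|c|\,\|u'\|^2
=2|L|+\|u'\|^2.$$

For the second bound, let $M=\max u'$. Since $u'\ge0$ and $\int_0^\ell u'=1$, we
have $\|u'\|^2\le M$ and $\min u'\le p\le1$. The operator on the left of
\eqref{eqw} has symbol $|\xi|+ic\xi$, whose modulus is at least $|\xi|$ for
every $c$. Therefore
\begin{align*}
\|u''\|&\le\|(W'(u))'\|\le K\|u'\|,\\
\|u'''\|&\le\|(W'(u))''\|\le K\|u''\|+\|W'''\|_\infty M\|u'\|.
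\end{align*}
Integrating $((u')^2)'$ from a minimum point of $u'$ to the next maximum point,
we find
$$M^2\le1+2\|u'\|\,\|u''\|\le1+2KM.$$
Hence $M\le1+2K$, and then $\|u'\|+\|u''\|+\|u'''\|\le C$. Since $\ell\ge1$, the
embedding $H^2\subset C^{1,1/2}$ on intervals of length one completes the
proof.\qed

\medskip

As $W'(0)=0<W''(0)$, we can fix $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
W'>0\quad\text{on}\quad(0,\theta].
\end{equation}
The next lemma is proved in the appendix. It allows $W$ to have any number of
critical points in $(0,1)$.

\begin{lem}[Identification of the layer]\label{layer}
Let $U$ be a bounded non-decreasing solution of $\I[U]=W'(U)$ in $\R$, with
$U'\in C^{1,1/2}(\R)$ and $U(0)=\theta$. Then $U$ is a translate of $\phi$.
\end{lem}

\subsection{Passage to the limit}

It suffices to prove the convergence along a subsequence of any given
subsequence. We may assume that $p_n\le1$. After a translation, which does not
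change the integral over a period, we may also assume that $u_n(0)=\theta$.

\step{Step 1: Local convergence}
By \eqref{speed} and the first bound in \eqref{est}, we have $c_n\to0$. Moreover
$|u_n-\theta|\le1$ on $[-\ell_n,\ell_n]$. By the second bound in \eqref{est} and
the Arzel\`a-Ascoli theorem, a subsequence of $u_n$ converges in $C^2_{loc}(\R)$
to a bounded non-decreasing function $U$, with $U'\in C^{1,1/2}(\R)$ and
$U(0)=\theta$. By \eqref{osc} and \eqref{est},
$$|u_n(y+z)+u_n(y-z)-2u_n(y)|\le\min(2,Cz^2).$$
So $\I[u_n]\to\I[U]$ pointwise, by dominated convergence in \eqref{levy}.
Passing to the limit in \eqref{wave} gives $\I[U]=W'(U)$. By Lemma \ref{layer},
$U$ is a translate of $\phi$.

\step{Step 2: Conclusion}
The function $u_n'$ is non-negative, is bounded by $C$, and has integral $1$
over a period. Thus, for $0<R<\ell_n/2$,
$$0\le\int_{-\ell_n/2}^{\ell_n/2}(u_n')^2-\int_{-R}^R(u_n')^2
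\le C\big(1-u_n(R)+u_n(-R)\big).$$
We let $n\to+\infty$ and then $R\to+\infty$. The right-hand side tends to $0$,
because $U(+\infty)-U(-\infty)=1$. Hence
$\int_0^{\ell_n}(u_n')^2\to\int_\R(U')^2=\int_\R(\phi')^2$.\qed

\section{Appendix: proof of Lemma \ref{layer}}\label{s5}

Let $a=U(-\infty)$ and $b=U(+\infty)$. By the uniqueness of the solution of
\eqref{phi}, it is enough to show that $U'>0$, $a=0$ and $b=1$.

\step{Step 1: Strict monotonicity}
Since $U'\in C^{1,1/2}(\R)$, we can differentiate under the integral in
\eqref{levy}, which gives $\I[U']=W''(U)U'$. If $U'(y)=0$ at some point, then
$$\int_0^\infty\frac{U'(y+z)+U'(y-z)}{z^2}\,dz=0,$$
so $U$ is constant. This is impossible because $W'(\theta)\ne0$. Hence $U'>0$.

\step{Step 2: A first integral}
An integration by parts in \eqref{levy} gives
$$W'(U(y))=\frac1\pi\int_0^\infty\frac{U'(y+z)-U'(y-z)}{z}\,dz.$$
The integral of the absolute value of the integrand is at most
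$2\|U''\|_\infty+b-a$, as one sees by splitting at $z=1$. Since $U'\in L^1(\R)$,
we can multiply by $U'(y)$, integrate over $y<x$, and use Fubini's theorem.
After changing $y$ into $y+z$ in the term $U'(y)U'(y-z)$, we obtain
$$W(U(x))-W(a)=\frac1\pi\int_0^\infty\left(\int_{x-z}^xU'(y)\,U'(y+z)\,dy\right)
\frac{dz}z>0\qquad\text{for all}\quad x\in\R.$$
If we integrate over all $y\in\R$ instead, the two terms cancel exactly, and we
get $W(b)=W(a)$.

\step{Step 3: The limits at infinity}
By Step 2 we have $W(U)>W(a)\ge0$, so $U$ takes no integer value. Therefore
$0\le a<\theta<b\le1$. By dominated convergence in \eqref{levy},
$$W'(a)=\lim_{y\to-\infty}\I[U](y)=0,$$
and \eqref{theta} forces $a=0$. Then $W(b)=W(0)=0$, so $b=1$.\qed

\end{document}
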